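# A short proof of the limit theorems for Kimmel's branching model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Kimmel's model, parasites reproduce inside cells which split in two. Bansaye proved that when the parasites are supercritical in the whole population but strongly subcritical along a random cell line, the proportions of contaminated cells with a given number of parasites converge to a Yaglom distribution. We derive this theorem from two elementary inequalities: subadditivity with respect to the parasites, and a one-step drift bound for $x\log x$. No result on branching processes in random environment is used, and an $L\log L$ moment replaces the second moment. We also give short proofs of Bansaye's theorems for critical and subcritical parasites, and show that under a second moment the supercritical convergence is almost sure.

## 1. Introduction

We study the discrete-time version, due to Bansaye [4], of a model of Kimmel [10]. The cells of generation $n$ are the words of $\mathbb G_n:=\{0,1\}^n$, and the daughters of $\mathbf i$ are $\mathbf i0$ and $\mathbf i1$. The initial cell holds one parasite. Independently of the others, each parasite is replaced in the next generation by $Z^{(0)}$ children in the first daughter of its cell and $Z^{(1)}$ children in the second. The pair $(Z^{(0)},Z^{(1)})$ has a fixed law on $\mathbb N^2$, and its coordinates may be dependent. Put
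$$m_a:=\mathbb E(Z^{(a)})\in(0,\infty),\qquad \mu:=m_0+m_1,\qquad h:=m_0\log m_0+m_1\log m_1 .$$
Let $Z_{\mathbf i}$ be the number of parasites in cell $\mathbf i$, and for $k\ge1$ set
$$\mathbb G_n^*:=\{\mathbf i\in\mathbb G_n: Z_{\mathbf i}>0\},\qquad N_k(n):=\#\{\mathbf i\in\mathbb G_n: Z_{\mathbf i}=k\},\qquad \mathcal Z_n:=\sum_{\mathbf i\in\mathbb G_n}Z_{\mathbf i}.$$

The total $\mathcal Z_n$ is a Bienaymé–Galton–Watson process (BGW) with mean $\mu$, and $\mathrm{Ext}$ denotes its extinction event. Throughout, we assume that $\mathbb P(\mathcal Z_1=1)<1$ and
$$\mathbb E(\mathcal Z_1\log^+\mathcal Z_1)<\infty. \tag{1}$$
Let $Z_n$ be the number of parasites in a cell chosen uniformly in $\mathbb G_n$, independently of the infection. Followed along a random cell line, this quantity is a branching process in random environment (BPRE). Its *Yaglom limit* $\Upsilon$ is the limit in distribution of $Z_n$ given $Z_n>0$.

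We consider three of the domains of [4]:
$$D_1:=\{\mu<1\},\qquad D_2:=\{\mu=1\},\qquad D_3:=\{\mu>1,\ h<0\}.$$
Note that $h<0$ on all three. The two main theorems of [4] are the following.

**Theorem 1.1.** *Let $(m_0,m_1)\in D_3$. The Yaglom limit $\Upsilon$ exists and, conditionally on $\mathrm{Ext}^c$, for every $k\ge 1$,*
$$N_k(n)/\#\mathbb G_n^*\longrightarrow\mathbb P(\Upsilon=k)\quad\text{in probability.}$$

**Theorem 1.2.** *Let $(m_0,m_1)\in D_1$. Given $\mathcal Z_n>0$, the sequence $(N_k(n))_{k\ge1}$ converges in distribution to a random sequence with finitely many nonzero terms.*

The proofs in [4] assume a second moment. For Theorem 1.1, they decompose generation $n+q$ according to the ancestral parasites in generation $n$. They then show that these families seldom share a cell and that heavily infected cells are negligible. These steps rest on three results about BPRE: the asymptotics of the survival probability, a uniform integrability property, and an estimate on the joint survival of two families. A Cauchy argument gives the limit, which is identified in a further step.

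The random cell line is also the tool in the two-type extension of Alsmeyer and Gröttrup [1]. Another approach is to view the contaminated cells as a branching process with countably many types. General laws of large numbers for such processes, including almost sure ones, are due to André and Duchamps [2] and to Bansaye, Berah and Cloez [5]. They require recurrence or ergodicity properties of the mean semigroup, which must be established first.

We keep the decomposition of [4] but use it only as an inequality. If $\varphi$ is subadditive, placing the families in separate cells can only increase $\sum_{\mathbf i}\varphi(Z_{\mathbf i})$. The normalized mean of this sum therefore decreases to a limit. An upper bound together with convergence of the means gives convergence in $L^1$, so collisions between families never have to be estimated. Since $N_k(n)$ is a difference of two subadditive sums, it only remains to see that $\mu^{-n}\mathbb E(\#\mathbb G_n^*)$ does not tend to zero. This follows from one application of Jensen's inequality, in which $h$ appears as a drift.

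The ingredients have precedents. Combining a one-sided bound with convergence of means is familiar from subadditive ergodic theory [11]. Dekking and Grimmett [6] used branching inequalities to find exponential growth rates for projections of random Cantor sets, a closely related counting problem. Our drift argument is Foster's [7], applied in effect to the logarithm of a size-biased chain. Its conclusion and the existence of $\Upsilon$ are known, see Geiger, Kersting and Vatutin [9], and we reprove them. For Theorem 1.2 we adapt the method of summable total variation increments used for the subcritical BGW by Lyons, Pemantle and Peres [12] and by Geiger [8].

Section 2 lists what we use, Section 3 states the results in full, and Sections 4 and 5 contain the proofs.

## 2. Preliminaries

### 2.1. Classical facts on the BGW process

Besides the law of large numbers, Theorem 1.1 needs only the Kesten–Stigum theorem [3, 12]: if $\mu>1$ and (1) holds, then
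$$\mathcal Z_n/\mu^n\longrightarrow W<\infty\quad\text{a.s.},\qquad W>0\ \text{ a.s. on }\mathrm{Ext}^c. \tag{2}$$
For $D_2$ we use the theorems of Kolmogorov and Yaglom [3, 12]. If $\mu=1$ and $\sigma^2:=\operatorname{Var}(\mathcal Z_1)\in(0,\infty)$, then $n\,\mathbb P(\mathcal Z_n>0)\to2/\sigma^2$, and $\mathcal Z_n/n$ given $\mathcal Z_n>0$ converges in distribution to an exponential variable $\mathcal E$ of mean $\sigma^2/2$.

### 2.2. The family of a parasite

Let $\mathcal P(n)$ be the set of parasites of generation $n$. If $\mathbf p\in\mathcal P(n)$ lives in cell $\mathbf j$, let $Z_{\mathbf i}(\mathbf p)$ be the number of its descendants in cell $\mathbf{ji}$. Given the history up to generation $n$, the families $(Z_{\mathbf i}(\mathbf p))_{\mathbf i}$, $\mathbf p\in\mathcal P(n)$, are independent copies of $(Z_{\mathbf i})_{\mathbf i}$, and
$$Z_{\mathbf{ji}}=\sum_{\mathbf p\text{ in }\mathbf j}Z_{\mathbf i}(\mathbf p). \tag{3}$$
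If $X$ is a function of $(Z_{\mathbf i})_{\mathbf i}$, we write $X(\mathbf p)$ for the same function of the family of $\mathbf p$.

## 3. Proportion of contaminated cells with a given number of parasites

On $\{\mathcal Z_n>0\}$, let $F(n):=(N_k(n)/\#\mathbb G_n^*)_{k\ge1}$. Write $\pi:=(\mathbb P(\Upsilon=k))_{k\ge1}$ and
$$c:=\lim_{n\to\infty}\mu^{-n}\,\mathbb E(\#\mathbb G_n^*).$$
We shall see that, when $h<0$, both $\Upsilon$ and $c$ exist and $c>0$.

### 3.1. Case $(m_0,m_1)\in D_3$

The next statement contains Theorem 1.1, as well as its $\ell^1$ form [4, Theorem 5.2].

**Theorem 3.1.** *Conditionally on $\mathrm{Ext}^c$, we have $\|F(n)-\pi\|_1\to0$ and $\#\mathbb G_n^*/\mu^n\to cW$ in probability.*

Almost sure convergence is left as a question in [4]. It holds under the moment assumption made there.

**Proposition 3.2.** *If $\mathbb E(\mathcal Z_1^2)<\infty$, both convergences in Theorem 3.1 are almost sure.*

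### 3.2. Case $(m_0,m_1)\in D_2$

We recover [4, Theorem 5.5].

**Theorem 3.3.** *Assume $\mathbb E(\mathcal Z_1^2)<\infty$. Given $\mathcal Z_n>0$, we have $\|F(n)-\pi\|_1\to0$ in probability and $\#\mathbb G_n^*/n\to c\,\mathcal E$ in distribution.*

### 3.3. Case $(m_0,m_1)\in D_1$

The last statement contains Theorem 1.2 and [4, Theorem 5.7].

**Theorem 3.4.** *The law of $(N_k(n))_{k\ge1}$ given $\mathcal Z_n>0$ converges in total variation to the law of a nonzero sequence $(N_k)_{k\ge1}$ of integers with $\mathbb E(\sum_k kN_k)<\infty$.*

## 4. Proofs in the cases $D_3$ and $D_2$

In the two lemmas below, $\mu>0$ is arbitrary. We also allow $m_1=0$, with the convention $0\log0=0$. This will serve in Section 5.

### 4.1. Subadditive sums

**Lemma 4.1.** *Let $\varphi:\mathbb N\to[0,\infty)$ satisfy $\varphi(0)=0$ and $\varphi(x+y)\le\varphi(x)+\varphi(y)$, and let $S_n:=\sum_{\mathbf i\in\mathbb G_n}\varphi(Z_{\mathbf i})$. Then $s_n:=\mu^{-n}\mathbb E(S_n)$ is nonincreasing, with a finite limit $c_\varphi$. If $\mu\ge1$, then*
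$$\mu^{-n}\,\mathbb E|S_n-c_\varphi\mathcal Z_n|\longrightarrow0 .$$

*Proof.* By (3) and subadditivity,
$$S_{n+q}\le\sum_{\mathbf p\in\mathcal P(n)}S_q(\mathbf p). \tag{4}$$
Taking expectations gives $s_{n+q}\le s_q\le s_0=\varphi(1)$, which is the first claim.

Put $\Delta_n:=S_n-c_\varphi\mathcal Z_n$. Then $\mathbb E(\Delta_n)=\mu^n(s_n-c_\varphi)\ge0$, so $\mathbb E|\Delta_n|\le2\,\mathbb E(\Delta_n^+)$. Since $\mathcal Z_{n+q}=\sum_{\mathbf p}\mathcal Z_q(\mathbf p)$, inequality (4) also holds with $\Delta$ in place of $S$. Hence
$$\mathbb E|\Delta_{n+q}|\le2\,\mathbb E\Big|\sum_{\mathbf p\in\mathcal P(n)}\Delta_q(\mathbf p)\Big|. \tag{5}$$

Fix $q$ and $\varepsilon>0$. By the law of large numbers in $L^1$, there is a constant $C$ such that, for all $x\ge1$, a sum of $x$ independent copies of $\Delta_q$ has $L^1$ norm at most $x(\mathbb E(\Delta_q)+\varepsilon)+C$. Conditioning on generation $n$ in (5), we obtain
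$$\mathbb E|\Delta_{n+q}|\le2\mu^n\big(\mathbb E(\Delta_q)+\varepsilon\big)+2C\,\mathbb P(\mathcal Z_n>0).$$
The last term is $o(\mu^n)$. This is clear if $\mu>1$, and if $\mu=1$ it holds because the parasites die out. Dividing by $\mu^{n+q}$, and letting $n\to\infty$ and then $\varepsilon\to0$, gives
$$\limsup_{n\to\infty}\mu^{-n}\,\mathbb E|\Delta_n|\le2(s_q-c_\varphi).$$
Now let $q\to\infty$. ∎

Taking $\varphi(x)=\mathbf 1_{x\ge1}$ shows that $\mu^{-n}\mathbb E(\#\mathbb G_n^*)$ decreases to a limit $c$.

### 4.2. Lower bound on the number of contaminated cells

**Lemma 4.2.** *If $h<0$, then $c>0$.*

*Proof.* Let $L(x):=x\log x$, which is nonnegative on $\mathbb N$. For $x\ge1$, let $T=\xi_1+\dots+\xi_x$ be a sum of independent copies of $Z^{(a)}$. By symmetry, and then Jensen's inequality conditionally on $\xi_1$,
$$\mathbb E(L(T))=x\,\mathbb E(\xi_1\log T)\le x\,\mathbb E\big(\xi_1\log(\xi_1+xm_a)\big)=m_aL(x)+x\,\mathbb E\big(\xi_1\log(m_a+\xi_1/x)\big).$$
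Summing over $a\in\{0,1\}$, we get
$$\mathbb E\big(L(Z_{\mathbf i0})+L(Z_{\mathbf i1})\mid Z_{\mathbf i}=x\big)\le\mu L(x)+xg(x),\qquad g(x):=\sum_{a}\mathbb E\big(Z^{(a)}\log(m_a+Z^{(a)}/x)\big).$$

By (1) and dominated convergence, $g$ is finite and $g(x)\to h$ as $x\to\infty$. So, with $\delta:=-h/2>0$, there is $C>0$ such that $xg(x)\le C-\delta x$ for all $x\ge1$. Set $H_n:=\mu^{-n}\,\mathbb E\sum_{\mathbf i\in\mathbb G_n}L(Z_{\mathbf i})$. Summing over the contaminated cells of generation $n$ yields
$$\mu H_{n+1}\le\mu H_n+C\mu^{-n}\,\mathbb E(\#\mathbb G_n^*)-\delta .$$
As $H_0=0$, every $H_n$ is finite. If $Cc<\delta$, then $H_n\to-\infty$, which contradicts $H_n\ge0$. Thus $c\ge\delta/C$. ∎

### 4.3. Proof of Theorem 3.1

Fix $k\ge1$. The functions $\mathbf 1_{x\ge1}$ and $\mathbf 1_{x\ge1}+\mathbf 1_{x=k}$ vanish at $0$ and take values in $\{1,2\}$ elsewhere, so they are subadditive. Applying Lemma 4.1 to both and subtracting, we find a constant $b_k$ such that
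$$\mathbb E\big|\#\mathbb G_n^*-c\,\mathcal Z_n\big|+\mathbb E\big|N_k(n)-b_k\mathcal Z_n\big|=o(\mu^n). \tag{6}$$
By Lemma 4.2, $c>0$. Therefore
$$\mathbb P(Z_n=k\mid Z_n>0)=\frac{\mathbb E(N_k(n))}{\mathbb E(\#\mathbb G_n^*)}\longrightarrow\frac{b_k}{c},\qquad \mathbb E(Z_n\mid Z_n>0)=\frac{\mu^n}{\mathbb E(\#\mathbb G_n^*)}\le\frac1c .$$
The second relation gives tightness, so $\Upsilon$ exists and $\pi_k=b_k/c$.

By (2) and (6), $\#\mathbb G_n^*/\mu^n\to cW$ and $N_k(n)/\mu^n\to b_kW$ in probability. On $\mathrm{Ext}^c$ we have $cW>0$, and taking the ratio gives $F_k(n)\to\pi_k$ in probability. Finally,
$$\|F(n)-\pi\|_1=2\sum_{k\ge1}\big(\pi_k-F_k(n)\big)^+, \tag{7}$$
and the conditional expectation of the right side given $\mathrm{Ext}^c$ tends to $0$ by dominated convergence. ∎

This completes the proof of Theorem 1.1.

### 4.4. Proofs of the complements

*Proof of Theorem 3.3.* Estimate (6) and the identification $\pi_k=b_k/c$ used only $\mu\ge1$ and $h<0$, so they hold in $D_2$. Divide (6) by $n\,\mathbb P(\mathcal Z_n>0)$, which tends to $2/\sigma^2$. Given $\mathcal Z_n>0$, both $(\#\mathbb G_n^*-c\mathcal Z_n)/n$ and $(N_k(n)-b_k\mathcal Z_n)/n$ then tend to $0$ in probability. Hence $(\#\mathbb G_n^*,N_k(n))/n$ converges in distribution to $(c\,\mathcal E,b_k\mathcal E)$. Take the ratio and use (7). ∎

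*Proof of Proposition 3.2.* Let $\varphi$ be one of the two functions of Section 4.3, and keep the notation of Lemma 4.1. Below, $C$ denotes constants independent of $n$ and $q$. Since $h<0$, we can choose $\theta\in(1,2]$ with
$$\rho:=(m_0^\theta+m_1^\theta)/\mu<1 .$$

Consider (4) with $n=1$. For $a\in\{0,1\}$ and $\mathbf i\in\mathbb G_q$, let $R$ count the parasites of cell $a$ with descendants in cell $a\mathbf i$. The contribution of $a\mathbf i$ to the difference between the two sides of (4) vanishes if $R\le1$. Otherwise it is at most $2R\le2R(R-1)$. Given $Z_a$, the variable $R$ is binomial with parameters $Z_a$ and $\mathbb P(Z_{\mathbf i}>0)\le\min(1,\mathbb E Z_{\mathbf i})$. So $\mathbb E(R(R-1))\le C(\mathbb E Z_{\mathbf i})^\theta$, and
$$s_q-s_{q+1}\le C\mu^{-q}\sum_{\mathbf i\in\mathbb G_q}(\mathbb EZ_{\mathbf i})^\theta=C\rho^q .$$
It follows that $s_q-c_\varphi\le C\rho^q$.

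Moreover $|\Delta_q|\le2\mathcal Z_q$, so $\operatorname{Var}(\Delta_q)\le4\,\mathbb E(\mathcal Z_q^2)\le C\mu^{2q}$. Centering the summands in (5) and using the Cauchy–Schwarz inequality, we get
$$\frac{\mathbb E|\Delta_{n+q}|}{\mu^{n+q}}\le2(s_q-c_\varphi)+\frac{2\sqrt{\mu^n\operatorname{Var}(\Delta_q)}}{\mu^{n+q}}\le C(\rho^q+\mu^{-n/2}).$$
Taking $q\in\{n,n+1\}$ shows that $\sum_n\mu^{-n}\mathbb E|\Delta_n|<\infty$. Hence $\Delta_n/\mu^n\to0$ almost surely, and we conclude from (2) and (7) as before. ∎

## 5. Proof in the case $D_1$

*Proof of Theorem 3.4.* Let $p_n:=\mathbb P(\mathcal Z_n>0)$. Apply Lemma 4.2 to the offspring pair $(Z^{(0)}+Z^{(1)},0)$. In that model all the parasites of a generation occupy one cell, and $h=\mu\log\mu<0$. We obtain $c'>0$ such that
$$p_n\ge c'\mu^n\qquad\text{for all }n. \tag{8}$$

Return to the original model. Let $V_n:=(N_k(n))_{k\ge1}$, and let $\lambda_n$ be its law given $\mathcal Z_n>0$. This is a probability on the countable set $\mathcal V$ of nonzero, finitely supported sequences of nonnegative integers. Let $R_n$ be the number of parasites of generation $1$ with descendants in generation $n+1$. Then $\{R_n\ge1\}=\{\mathcal Z_{n+1}>0\}$. Put $r_n:=\mathbb P(R_n\ge2\mid R_n\ge1)$.

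On $\{R_n=1\}$, we have $V_{n+1}=V_n(\mathbf p)$ for the unique $\mathbf p\in\mathcal P(1)$ whose family is still alive. By independence of the families,
$$\mathbb P(R_n=1,\ V_{n+1}=v)=\mathbb P(R_n=1)\,\lambda_n(v)\qquad(v\in\mathcal V).$$
Thus $\lambda_{n+1}\ge(1-r_n)\lambda_n$, and so $\|\lambda_{n+1}-\lambda_n\|_1\le2r_n$.

On the other hand,
$$\mu p_n=\mathbb E(R_n)\ge\mathbb P(R_n\ge1)+\mathbb P(R_n\ge2)=p_{n+1}(1+r_n).$$
With (8), this gives
$$\sum_{j<n}r_j\le\prod_{j<n}(1+r_j)\le\frac{\mu^n}{p_n}\le\frac1{c'} .$$
Hence $(\lambda_n)$ converges in $\ell^1(\mathcal V)$ to a probability on $\mathcal V$. If $(N_k)_{k\ge1}$ has this law, Fatou's lemma yields
$$\mathbb E\Big(\sum_kkN_k\Big)\le\liminf_{n\to\infty}\mathbb E(\mathcal Z_n\mid\mathcal Z_n>0)=\liminf_{n\to\infty}\frac{\mu^n}{p_n}\le\frac1{c'} .\qquad∎$$
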